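\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\ap}{\alpha'}
\newcommand{\T}{{\cal T}}
\newcommand{\G}{{\cal G}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\heading}[1]{\begin{center}\it #1\end{center}}

\begin{document}

\begin{center}
{\Large\bf Colliding tachyon walls as exact solutions\\[2mm] of supercritical string theory}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that closed-string tachyon condensates in the timelike linear dilaton background obey an exact superposition principle. Any sum or integral of growing, on-shell exponentials with null or timelike gradients is Weyl invariant at finite $\ap$, with no counterterms and no correction to the metric or dilaton. On worldsheets with boundary, of any genus, conformal perturbation theory converges for every strength of the condensate. The solutions depend on a free function of $D-1$ variables and in general have no null isometry. They include colliding lightlike Liouville walls, collapsing convex cavities and spatially localized condensates. When $D-26$ divides $24$, we solve the Heisenberg equations for the head-on collision in closed form. We use these backgrounds to show that no covariant effective action with finitely many derivatives and a propagating tachyon admits all exact sigma-model solutions.
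\end{abstract}

\section{Introduction}

Bosonic string theory in $D>26$ dimensions is one of the few settings in which bulk closed-string tachyon condensation can be followed exactly. Hellerman and Swanson \cite{hs} showed that a flat string-frame metric with a timelike linear dilaton remains an exact classical solution after adding the tachyon profile $\mu\exp(\beta X^+)$. This is a Liouville wall moving at the speed of light, which they interpret as the edge of a bubble of nothing. They used it to constrain the two-derivative effective action, and asked whether an action with more derivatives could admit all known exact solutions.

The wall is exact because $X^+$ has no contractions with itself. The same property underlies the dimension-changing solutions of \cite{hs2}, and the general construction of Adams, Lawrence and Swanson \cite{als}, which lifts any two-dimensional renormalization group flow to a string background (see also \cite{tsnull}). All of these require a null isometry. That requirement excludes even two walls approaching one another,
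\begin{equation}
\T=\mu_1e^{\beta X^+}+\mu_2e^{\beta X^-},\qquad X^\pm=\frac{X^0\pm X^1}{\sqrt2}\ , \label{headon}
\end{equation}
for which there are Feynman diagrams at every loop order. Profiles with non-null gradients have usually been treated in this setting as solutions of the linearized equation, subject to corrections \cite{swanson,frey,adu}.

In this paper we remove the null isometry. Two future-directed causal vectors have a non-positive inner product, so the corresponding exponentials are never singular near one another. It is familiar from open strings that a regular operator product leads to exact marginality \cite{lnt,schnabl,korz}. Our observation is that the supercritical mass shell contains a whole $(D-1)$-dimensional ball of mutually regular operators. The same sign bounds the integrand at every order, so the perturbation series can be summed.

Section 2 reviews the free theory. In Section 3 we establish the superposition principle, show that its hypothesis is sharp for positive superpositions, and extend it to include an ordinary Liouville wall. We then describe the solutions in spacetime, and solve a subset of them at the operator level. Finally, we answer the question of \cite{hs} about effective actions in the negative. The last section compares these results with earlier work. We work throughout with classical string backgrounds, and do not consider corrections in the string coupling.

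\section{Tachyon operators in the timelike linear dilaton background}

This section collects standard facts \cite{joe} in the form that we will need.

\subsection{The mass shell}

The background has metric $\eta_{\mu\nu}$ of mostly plus signature, and dilaton
\begin{equation}
\Phi=V\cdot X=-qX^0,\qquad q=\sqrt{\frac{D-26}{6\ap}}\ .
\end{equation}
Its central charge is $26$. The operator $:\!e^{P\cdot X}\!:$ has left and right weight
\begin{equation}
h(P)=-\frac{\ap}{4}\left(P^2-2V\cdot P\right).
\end{equation}
A tachyon profile $e^{B\cdot X}$, with $B_\mu=(B_0,\vec b\,)$, is on shell when $h(B)=1$:
\begin{equation}
B^2-2V\cdot B+\frac{4}{\ap}=0,\qquad V\cdot B=qB_0\ . \label{shell}
\end{equation}
Equivalently, $(B-V)^2=-M^2$ with $M^2=q^2+4/\ap$. On the branch that grows with time,
\begin{equation}
B_0=\sqrt{M^2+\vec b\cdot\vec b}-q,\qquad B^2=2q(B_0-\kappa),\qquad \kappa\equiv\frac{2}{\ap q}\ . \label{branch}
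\end{equation}
A real $B$ on this branch is null or timelike exactly when $|\vec b\,|\le\kappa$. We call this set the \emph{causal ball}. Its center is the timelike Liouville interaction. Its boundary points $B=\kappa(1,\hat n)$ are the null walls of \cite{hs}, with $\beta=\sqrt2\,\kappa$.

It is convenient to define the pairing
\begin{equation}
g(B,B')\equiv-\frac{\ap}{2}\,B\cdot B'\ .
\end{equation}
The product of two exponentials behaves as $|z-z'|^{2g}$ at short distance. On the causal ball $B_0B_0'\ge|\vec b\,||\vec b\,'|$, so $g\ge0$. For two null walls whose normals make an angle $\theta$,
\begin{equation}
g=\frac{24}{D-26}\,\sin^2\frac{\theta}{2}\ . \label{angle}
\end{equation}

\subsection{Free amplitudes on a worldsheet with boundary}

Let $\Sigma$ be a compact connected surface of any genus, with nonempty boundary and Euclidean metric $\gamma$. We fix smooth boundary values $X|_{\partial\Sigma}=\varphi$, as is done for Liouville theory in \cite{gkrv}. The path integral is then a wavefunctional of $\varphi$, and there is no integral over a zero mode. The action is
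\begin{equation}
S=\frac{1}{4\pi}\int_\Sigma d^2z\sqrt\gamma\left[\frac{1}{\ap}\,\partial X\cdot\partial X+R\,V\cdot X+2:\!\T(X)\!:\right],
\end{equation}
plus the usual boundary term for the dilaton. Here $d^2z$ is the coordinate area element.

Write $X=X_{\rm cl}+\xi$, where $\nabla^2X_{\rm cl}=\frac12\ap VR$ and $X_{\rm cl}|_{\partial\Sigma}=\varphi$. Free correlators are defined by Wick's theorem, with
\begin{equation}
\langle\xi^\mu(z)\xi^\nu(w)\rangle=\ap\eta^{\mu\nu}\G(z,w),\qquad -\nabla^2\G=2\pi\delta,\qquad \G|_{\partial\Sigma}=0\ .
\end{equation}
By the maximum principle,
\begin{equation}
\G(z,w)\ge0\ . \label{positive}
\end{equation}
Covariant normal ordering replaces $\G(z,z)$ with
\begin{equation}
W(z)=\lim_{w\to z}\left[\G(z,w)+\log{\rm dist}_\gamma(z,w)\right].
\end{equation}
Near the boundary, $e^{W}$ is comparable to the distance to $\partial\Sigma$.

Under $\gamma\to e^{2\omega}\gamma$, accompanied by $\varphi\to\varphi-\ap V\omega$, we have $\sqrt\gamma R\to\sqrt\gamma(R-2\nabla^2\omega)$. Therefore
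\begin{equation}
\G\to\G,\qquad W\to W+\omega,\qquad X_{\rm cl}\to X_{\rm cl}-\ap V\omega\ . \label{weyl}
\end{equation}
We denote by ${\cal A}_0$ the free amplitude with operators $:\!e^{P_r\cdot X}\!:$ at distinct interior points $w_r$. It transforms with weights $h(P_r)$ and with the $c=26$ anomaly, which the ghosts cancel.

\section{Worldsheet description of superposed condensates}

We now consider profiles of the form
\begin{equation}
\T(X)=\int d\nu(B)\,e^{B\cdot X}\ , \label{profile}
\end{equation}
where $\nu$ is a finite complex measure with compact support on the complex mass shell (\ref{shell}). Our basic hypothesis is
\begin{equation}
\re g(B,B')\ge0\qquad\text{for all }B,B'\in{\rm supp}\,\nu\ . \label{hyp}
\end{equation}
It holds for every measure on the causal ball.

\subsection{Exact solutions without a null isometry}

We define the interacting amplitude by expanding in $\T$. Wick's theorem gives ${\cal A}={\cal A}_0Z$, with
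\begin{equation}
Z=\sum_{N=0}^\infty\frac{(-1)^N}{N!}\int\prod_{i=1}^Nd\rho(z_i,B_i)\prod_{i<j}e^{-2g(B_i,B_j)\G(z_i,z_j)}\ . \label{series}
\end{equation}
The measure for a single insertion is
\begin{equation}
d\rho(z,B)=\frac{d\nu(B)\,d^2z\sqrt\gamma}{2\pi}\exp\Big[B\cdot X_{\rm cl}-g(B,B)W-2\sum_rg(B,P_r)\G(z,w_r)\Big]. \label{rho}
\end{equation}
Its total variation $\|\rho\|$ is finite provided that, on the support of $\nu$,
\begin{equation}
\re g(B,P_r)>-1,\qquad \re g(B,B)<1\ . \label{onepoint}
\end{equation}
These conditions say that one tachyon insertion is integrable near the external operators and near the boundary.

The second condition always holds for null walls. It holds on the whole causal ball when $D\ge30$, because $g(B,B)\le\ap(M-q)^2/2<1$ there. It concerns only the Dirichlet boundary. If it fails, the statement below remains true with the interaction restricted to any compact subset of the interior.

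\medskip\noindent
\emph{Under (\ref{hyp}) and (\ref{onepoint}), every term of (\ref{series}) is finite without counterterms. The series converges absolutely, and is an entire function of the strength of the condensate. The amplitude ${\cal A}$ has the same Weyl transformation law as ${\cal A}_0$. The profile (\ref{profile}) is therefore an exact solution, with the metric and dilaton unchanged.}
\medskip

Convergence follows from (\ref{positive}) and (\ref{hyp}), which imply that every pair factor in (\ref{series}) has modulus at most one. The $N$th term is bounded by $\|\rho\|^N/N!$, so
\begin{equation}
|Z-1|\le e^{\|\rho\|}-1\ . \label{bound}
\end{equation}
The same bound holds if a regulator keeps the insertions a distance $\epsilon$ apart. By dominated convergence, the regulated sum tends to $Z$ as $\epsilon\to0$. The regulator thus leaves no dependence on $\gamma$ behind.

Under (\ref{weyl}) the pair factors are invariant, while
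\begin{equation}
d\rho\to d\rho\,\exp\Big[\omega\Big(2-\ap V\cdot B+\frac{\ap}{2}B^2\Big)\Big]=d\rho\ ,
\end{equation}
by (\ref{shell}). Hence $Z$ is Weyl invariant, which completes the proof. We have made no expansion in $\ap$ or in $1/D$.

The operator product expansion shows why no other field is turned on. A collision of $N\ge2$ insertions produces $e^{\sum B_i\cdot X}$, multiplied by derivatives of $X$. The exponential has weight
\begin{equation}
h\Big(\sum_iB_i\Big)=N+\sum_{i<j}g(B_i,B_j)\ , \label{weight}
\end{equation}
whose real part is at least two. No relevant or marginal operator is ever generated. This is a local statement, and applies equally on closed worldsheets.

The hypothesis cannot be weakened for positive superpositions. Let $\nu\ge0$ be supported on the real growing branch, and suppose its support contains a spacelike $B$. Then $g\le-\eta<0$ for all pairs in a neighborhood of $B$, and this neighborhood has positive measure. The integrand in (\ref{series}) is positive. The region where $N$ such insertions form a cluster of size $r$ contributes at least a multiple of
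\begin{equation}
\int_0\frac{dr}{r}\,r^{2(N-1)-\eta N(N-1)}\ ,
\end{equation}
which diverges for $N\ge2/\eta$. \emph{A positive superposition of growing exponentials is thus free of bulk divergences at all orders if and only if it is supported in the causal ball.}

We may also differentiate the integrand with respect to the $B_i$ along the mass shell. This preserves its Weyl invariance, and brings down only powers of $X_{\rm cl}$, $W$ and $\G$, whose logarithms do not affect integrability. Profiles with polynomial prefactors can therefore be superposed to all orders, although we do not claim that this larger series converges. The dimension-changing profiles of \cite{hs2} are second derivatives of this kind at a null $B$, so their collisions are included.

\subsection{Liouville walls and scattering states}

Two cases of physical interest lie just outside these hypotheses. Each can be reached by a partial resummation.

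The first is a wall that moves more slowly than light. Add to $\T$ a term $\lambda e^{L\cdot X}$, with $\lambda>0$, and with $L=(L_0,\vec l\,)$ real, on shell and satisfying $0<\ap L^2<4$. By (\ref{branch}), its speed $v=L_0/|\vec l\,|$ obeys
\begin{equation}
\frac{1}{v^2}=1+\frac{4q^2L^2}{(L^2+4/\ap)^2}\ , \label{speed}
\end{equation}
and takes every value between $\sqrt{24/(D-2)}$ and $1$. We take the $P_r$ real and $\nu$ supported in the causal ball.

The field $Y=L\cdot\xi$ is an ordinary Gaussian field with covariance $\ap L^2\G$. For $\ap L^2<4$, its Wick exponential is a nonzero positive random measure \cite{kahane}. Set
\begin{equation}
dm=d\rho_L\,e^{Y-\langle Y^2\rangle/2}\ ,
\end{equation}
where $d\rho_L$ is (\ref{rho}) for a mass $\lambda$ at $L$. We treat this interaction exactly, as in \cite{dkrv}, and expand only in $\nu$. Each insertion $e^{B_i\cdot X}$ shifts $Y$ by $-2g(L,B_i)\G(z,z_i)$. The $N$th integrand in (\ref{series}) is therefore multiplied by
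\begin{equation}
F_N=\mathbb E\,\exp\Big[-\int dm(z)\prod_{i=1}^Ne^{-2g(L,B_i)\G(z,z_i)}\Big].
\end{equation}
This factor is Weyl invariant and lies between $0$ and $1$. The series again converges absolutely to a Weyl invariant sum. \emph{An ordinary Liouville wall can therefore be superposed with any condensate from the causal ball.}

We should check that the insertions $B_i$ do not force $F_N$ to vanish. The integral over $z$ is almost surely finite near $z_i$ when the Seiberg bound $\ap L\cdot B_i<2+\ap L^2/2$ holds \cite{dkrv}. By (\ref{shell}), this bound reads $L\cdot(V-B_i)>0$. The vectors $L-V$ and $B_i-V$ lie on the same sheet of a hyperboloid, so their product is at most $-M^2$. Hence
\begin{equation}
L\cdot(V-B_i)\ \ge\ M^2-q^2-q(B_i)_0\ \ge\ \frac{2}{\ap}\ ,
\end{equation}
and the bound is always satisfied.

The second case is an external state of real momentum, $P=V+ip$. Here $\re g(B,P)=-1+g(B,B)/2$, so null walls lie exactly on the edge of (\ref{onepoint}). Take finitely many distinct null walls $\mu_ae^{B_a\cdot X}$, and put the external operator at the center of the flat unit disk. Then $\G=-\log d$, where
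\begin{equation}
d(z,w)=\left|\frac{z-w}{1-z\bar w}\right|\le1
\end{equation}
obeys the triangle inequality. The measure for wall $a$ is
\begin{equation}
d\rho_a=f_a(z)\,|z|^{\epsilon_a-2}\,d^2z,\qquad f_a=\frac{\mu_a}{2\pi}e^{B_a\cdot X_{\rm cl}},\qquad \epsilon_a=-i\ap B_a\cdot p\ .
\end{equation}
\emph{The sum $Z$ extends continuously from $\re\epsilon_a>0$ to $\re\epsilon_a\ge0$ with $\epsilon_a\neq0$, and remains entire in the $\mu_a$.} It then gives the exact wavefunctional for any real $p$ with all $B_a\cdot p\ne0$.

To prove this, first collect the terms that contain only wall $a$. They sum to $\exp(-\int d\rho_a)-1$, and
\begin{equation}
\int d\rho_a=\frac{2\pi f_a(0)}{\epsilon_a}+\int d^2z\,|z|^{\epsilon_a-2}\big(f_a(z)-f_a(0)\big) \label{subtract}
\end{equation}
has the required extension.

In any other configuration, let $a$ be the type of the insertion nearest the origin, and let $z_0$ be the nearest insertion of a different type. Call the insertions farther out $z_1,\dots,z_N$, and let $a_j$ be the type of $z_j$. The insertions inside $|z_0|$ are all of type $a$, and do not interact with each other. Summing over their number gives $e^{-I}-1$, where
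\begin{equation}
I=\int_{|z|<|z_0|}d^2z\,|z|^{\epsilon_a-2}F(z),\qquad F(z)=f_a(z)\prod_{j=0}^Nd(z,z_j)^{2g(B_a,B_{a_j})}\ .
\end{equation}
Choose $0<\delta\le\frac12$ no larger than the pairing between any two distinct walls, and set
\begin{equation}
\Pi=\prod_{j:\,a_j\ne a}\min(1,2|z_j|)^\delta\ .
\end{equation}
Below, $C$ denotes constants independent of $N$ and the $z_j$, and locally uniform in $\epsilon_a$ and $\mu_a$.

For $|z|<|z_0|$ we have $d(z,z_j)\le\min(1,2|z_j|)$, so $|F|\le C\Pi^2$. We also have $|d(z,z_j)-d(0,z_j)|\le|z|$, so $|F(z)-F(0)|\le C(N+2)|z|^{2\delta}$. The geometric mean of these two estimates gives
\begin{equation}
|F(z)-F(0)|\le C\sqrt{N+2}\;\Pi\,|z|^\delta\ .
\end{equation}
Subtracting $F(0)$ as in (\ref{subtract}), we find $|I|\le C\sqrt{N+2}\,\Pi$. Since $\Pi\le1$, it follows that $|e^{-I}-1|\le\Pi\,e^{C\sqrt{N+2}}$.

Every $z_j$ of type other than $a$ now carries a factor bounded by $(2|z_j|)^\delta$. Every $z_j$ of type $a$ gets such a factor from its interaction with $z_0$. Each remaining integral is therefore bounded by $C\int d^2z\,|z|^{\delta-2}$. The whole sum is dominated by $\sum_NC^{N+1}e^{C\sqrt{N+2}}/N!$, which proves the claim.

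\subsection{Physical interpretation of the solutions}

Let $\nu$ be a nonzero positive measure on the causal ball. For a future-directed null vector $n$, we have $n^\mu B_\mu\ge0$, with equality only if $B$ is proportional to $n$. Thus $n\cdot\partial\T>0$ unless the condensate is a single null wall. The wall of \cite{hs} is the only member of this family that is invariant under a null translation.

Finitely many points on the boundary of the ball describe walls colliding at arbitrary angles, including (\ref{headon}). A continuous distribution describes a curved wall. Given a convex body $\Omega$ in space, set $H(\hat n)=\max_{\vec y\in\Omega}\hat n\cdot\vec y$, and average over the unit sphere:
\begin{equation}
\T=\int d\hat n\,\exp\Big[\kappa\big(X^0+\hat n\cdot\vec X-H(\hat n)\big)\Big].
\end{equation}
The maximum of $\hat n\cdot\vec X-H(\hat n)$ is the signed distance $s(\vec X)$ to $\partial\Omega$. If $\Omega$ and $\vec X$ lie within a distance $\ell$ of the origin, this function of $\hat n$ has Lipschitz constant at most $2\ell$. It follows that
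\begin{equation}
C(1+\kappa\ell)^{2-D}\le\T\,e^{-\kappa(X^0+s)}\le1\ ,
\end{equation}
with $C>0$ depending only on $D$. Up to a logarithmic shift, the wall lies at $s=-X^0$. This is a cavity of arbitrary convex shape, collapsing at the speed of light.

Complex $B$ gives localized solutions. Put $\vec b=i\vec k$ and $\Gamma(k)=\sqrt{M^2-k^2}-q$. Then $g=\frac{\ap}{2}(\Gamma\Gamma'+\vec k\cdot\vec k')$, which is nonnegative as long as $\Gamma(k)\ge|\vec k|$ for both modes. The profile
\begin{equation}
\T=\int_{|\vec k|\le k_c}d^{D-1}k\;a(\vec k)\,e^{\Gamma(k)X^0+i\vec k\cdot\vec X},\qquad k_c=\frac12\Big(\sqrt{q^2+8/\ap}-q\Big), \label{lump}
\end{equation}
is therefore exact for any integrable $a$. If $a$ is smooth, real, radial and supported inside this band, $\T$ is a spherical lump. It vanishes uniformly in the far past, and falls off faster than any power of the radius at each time. It need not be positive everywhere.

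Although the profiles add linearly, a string responds to them nonlinearly. A simple probe is the disk with no external operator and with its boundary fixed at a spacetime point $x$. For two null walls, define $u=\frac12\mu_1e^{B_1\cdot x}$ and $u'=\frac12\mu_2e^{B_2\cdot x}$. Summing over insertions of the first wall gives
\begin{equation}
Z=\sum_{n=0}^\infty\frac{(-u')^n}{n!}\int\prod_{j=1}^n\frac{d^2w_j}{\pi}\;\exp\Big[-u\int\frac{d^2z}{\pi}\prod_{j=1}^nd(z,w_j)^{2g}\Big], \label{probe}
\end{equation}
with $g$ given by (\ref{angle}). Between the walls and long before they meet, $Z\to1$. As $u\to\infty$ at fixed $u'$, dominated convergence gives $Z\to0$. Each wall thus still excludes the probe in the presence of the other.

A single wall gives $Z=e^{-u}$, which never vanishes. \emph{For every other positive $\nu$ on the causal ball with $\|\rho\|<\infty$, the probe amplitude vanishes at a finite, positive strength of the condensate.} To see this, rescale $\nu\to\zeta\nu$. By (\ref{bound}), $Z(\zeta)$ is entire and of exponential type. If it had no zeros, Hadamard's theorem would make $\log Z$ linear in $\zeta$. But the coefficient of $\zeta^2$ in $\log Z$ is
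\begin{equation}
-\frac12\int d\rho\,d\rho'\,\big(1-e^{-2g\G}\big)\ ,
\end{equation}
which is strictly negative unless $\nu$ is a single null wall. So zeros exist.

Now (\ref{series}) is the grand partition function of a gas at fugacity $-\zeta$, with pair weights in $[0,1]$. For such a gas the $N$th Mayer coefficient has sign $(-1)^{N-1}$ \cite{ss}. All Taylor coefficients of $-\log Z(\zeta)$ are therefore nonnegative, and Pringsheim's theorem places a nearest zero on the positive axis. For superpositions of null walls, a shift of $x^0$ simply rescales $\nu$. The amplitude then has a node at finite time on every static worldline.

\subsection{Operator solution in special dimensions}

The single wall of \cite{hs} is solvable as well as conformal. We now show that some collisions share this property. \emph{If $\T$ is a finite sum of on-shell exponentials, and all pairings $g(B_a,B_b)$ are nonnegative integers, the Heisenberg fields $X^\mu$ are exactly linear in the couplings.}

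We work on the Lorentzian cylinder, with points $y=(\tau,\sigma)$ and $\sigma\sim\sigma+2\pi$. Let $X_{\rm f}$ be the free field that has the same canonical data as $X$ at time $\tau_0$. Define $U_B=\;:\!e^{B\cdot X_{\rm f}}\!:$, keeping the zero modes in a single exponential. In a product of two such operators, the oscillators contribute $[(1-e^{-i(\tau-\sigma)})(1-e^{-i(\tau+\sigma)})]^g$ and the zero modes contribute $e^{ig\tau}$. Together they give
\begin{equation}
U_B(\tau,\sigma)\,U_{B'}(0)=\big[2\cos(\tau-i0)-2\cos\sigma\big]^{g(B,B')}:\!U_B(\tau,\sigma)\,U_{B'}(0)\!:\ .
\end{equation}
When $g$ is a nonnegative integer, the prefactor is an even trigonometric polynomial. The two operators then commute at \emph{all} separations, including timelike ones.

With $H(\tau)=\frac1{2\pi}\int d\sigma:\!\T(X_{\rm f})\!:$, the Heisenberg operators are
\begin{equation}
{\cal O}(\tau)=\sum_{n\ge0}i^n\int_{\tau>\tau_1>\dots>\tau_n>\tau_0}d^n\tau\;[H(\tau_n),\dots[H(\tau_1),{\cal O}_{\rm f}(\tau)]\dots]\ .
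\end{equation}
For ${\cal O}_{\rm f}=U_{B_a}$, every commutator vanishes. The interacting potential is therefore equal to the free one.

For ${\cal O}_{\rm f}=X_{\rm f}^\mu$ and $\tau'<\tau$, the canonical commutator gives
\begin{equation}
[U_B(y'),X_{\rm f}^\mu(y)]=2\pi i\ap B^\mu\,\G_R(y-y')\,U_B(y')\ ,
\end{equation}
where $\G_R(\tau,\sigma)=\frac12\sum_{n\in\mathbb Z}\theta(\tau-|\sigma+2\pi n|)$ is the retarded Green's function. The right-hand side commutes with every $H(\tau_j)$, so the series stops at first order:
\begin{equation}
X^\mu(y)=X_{\rm f}^\mu(y)-\ap\int_{\tau'>\tau_0}d^2y'\;\G_R(y-y')\sum_a\mu_aB_a^\mu\,U_{B_a}(y')\ . \label{opsol}
\end{equation}
This solves the quantum equation of motion $(\partial_\tau^2-\partial_\sigma^2)X^\mu=-\ap:\!\partial^\mu\T(X)\!:$ at finite $\mu_a$. We read (\ref{opsol}) as an identity between matrix elements, taken between states of finite oscillator level with Gaussian zero-mode wavefunctions. These are finite for all $\tau$. We make no claim about self-adjointness of the Hamiltonian.

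By (\ref{angle}), the head-on collision (\ref{headon}) is solved by (\ref{opsol}) when
\begin{equation}
D=27,\ 28,\ 29,\ 30,\ 32,\ 34,\ 38,\ 50\ .
\end{equation}
Every $27\le D\le50$ has a solvable collision at the angle $\sin^2(\theta/2)=(D-26)/24$. A collapsing cube, bounded by $2(D-1)$ walls, is solvable whenever $D-26$ divides $12$.

This solvability is a quantum effect, since the Poisson bracket of the two potentials is proportional to $g\neq0$. Nor do the walls decouple. For $g=1$, we have
\begin{equation}
1-d(z,w)^2=\frac{(1-|z|^2)(1-|w|^2)}{|1-z\bar w|^2}\ ,
\end{equation}
whose average over $z$ and $w$ is $\sum_{n\ge1}n^{-2}(n+1)^{-2}$. The probe amplitude (\ref{probe}) then obeys
\begin{equation}
\log Z=-u-u'-\Big(\frac{\pi^2}{3}-3\Big)uu'+\dots\ .
\end{equation}

\subsection{Consequences for the effective action}

The general two-derivative Lagrangian considered in \cite{hs} is $e^{-2\Phi}$ times
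\begin{equation}
f_1R+4f_2(\nabla\Phi)^2-f_3(\nabla\T)^2-2{\cal V}-f_5\nabla\T\cdot\nabla\Phi\ ,
\end{equation}
with coefficients that depend on $\T$. It is shown there that admitting the single wall requires
\begin{equation}
f_2=f_1,\qquad f_5=4f_1',\qquad f_3=-f_1'/\T-f_1''\ .
\end{equation}
With these relations, a flat metric and a linear dilaton, the Einstein equation says that $f_1'(\partial_\mu\partial_\nu\T-\partial_\mu\T\partial_\nu\T/\T)$ is proportional to $\eta_{\mu\nu}$ (see also \cite{swanson}). For two walls, $\T=\T_1+\T_2$, this tensor is
\begin{equation}
f_1'\,\frac{\T_1\T_2}{\T}\,(B_1-B_2)_\mu(B_1-B_2)_\nu\ .
\end{equation}
It has rank at most one, so it must vanish. Then $f_1'=0$ and $f_3=0$, and the tachyon has no kinetic term.

Higher derivatives cannot accommodate the full family. Consider any action
\begin{equation}
S=\int d^DX\sqrt{-G}\,e^{-2\Phi}{\cal L}\ .
\end{equation}
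Here ${\cal L}$ is a scalar built from $\T$, $\nabla\Phi$, the curvature and finitely many of their covariant derivatives, and is smooth near the linear dilaton background. Let $S_2$ be the part of $S$ quadratic in $\T$, and let $K(B)$ be its kinetic operator acting on $e^{B\cdot X}$. We say that the tachyon propagates if $K$ has a simple zero on the mass shell:
\begin{equation}
K(B)={\cal N}(B)\left(B^2-2V\cdot B+4/\ap\right), \label{kin}
\end{equation}
with ${\cal N}$ a polynomial that is not identically zero there.

\medskip\noindent
\emph{No such action with a propagating tachyon admits all of the exact backgrounds}
\begin{equation}
G=\eta,\qquad\Phi=V\cdot X,\qquad\T=\mu_1e^{B_1\cdot X}+\mu_2e^{B_2\cdot X}, \label{pairs}
\end{equation}
\emph{where $B_1,B_2$ range over the causal ball and $\mu_1,\mu_2\ge0$ are small.}
\medskip

Suppose that it did. Contract the metric equation of motion with a constant, symmetric, traceless spatial tensor $e_{ij}$, and remove the overall factor $e^{-2\Phi}$. On (\ref{pairs}), the term of order $\mu_1\mu_2$ is $J(B_1,B_2)\,e^{(B_1+B_2)\cdot X}$, where $J$ is a symmetric polynomial. By assumption, $J$ vanishes when both arguments are in the causal ball.

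The complex mass shell is a smooth connected quadric, and $\vec b$ is a holomorphic coordinate on it near the causal ball. A holomorphic function that vanishes on an open set of real $\vec b$ vanishes identically. Hence $J=0$ for \emph{all} complex on-shell pairs. Since $2V-B$ is on shell whenever $B$ is, we have
\begin{equation}
J(B,2V-B)=0\qquad\text{on the mass shell.} \label{zero}
\end{equation}

This particular value of $J$ is fixed by covariance. Take the constant metric $G_{ij}=\delta_{ij}+se_{ij}$, with the other components unchanged, and a compactly supported tachyon
\begin{equation}
\T=\int\frac{d^Dp}{(2\pi)^D}\,t(p)\,e^{(V+ip)\cdot X}\ .
\end{equation}
The determinant of $G$ is unchanged at first order in $s$. We can compute $dS_2/ds$ at $s=0$ from the kinetic operator or from the metric equation, so
\begin{equation}
\int d^Dp\,|t|^2\,\partial_sK(V+ip)=\int d^Dp\,|t|^2\,J(V+ip,V-ip)\ .
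\end{equation}
Both kernels are even polynomials in $p$, and $\T$ is arbitrary. The kernels are therefore equal.

The deformed metric is related to $\eta$ by a linear change of spatial coordinates, which leaves $\Phi$ fixed. So $K$ depends on $\vec b$ and $s$ only through $G^{ij}b_ib_j$. Using (\ref{kin}), we find
\begin{equation}
J(B,2V-B)=\partial_sK(B)=-{\cal N}(B)\,e_{ij}b_ib_j\qquad\text{on the mass shell.}
\end{equation}
This contradicts (\ref{zero}), and the claim follows.

The proof also applies to infinite derivative expansions whose quadratic and cubic vertices are entire in the momenta, since the covariance identity holds order by order in derivatives. Local covariant field redefinitions that preserve (\ref{kin}) lead to another action of the same class, and do not help.

The obstruction has a simple origin. In a local action, the tachyon stress tensor sources a metric perturbation proportional to $e^{(B_1+B_2)\cdot X}$. The graviton kinetic operator on this mode is proportional to $h(B_1+B_2)=2+g$, so the response has a pole at $g=-2$. The causal ball never reaches this pole, and the sigma model absorbs the response into its definition of the metric. The pair $(B,2V-B)$ lies exactly on the pole, so that definition cannot be local. Constraints obtained by identifying sigma-model couplings with the fields of a local action, such as the nontrivial $f_1$ of \cite{hs}, can therefore hold only for a restricted class of backgrounds.

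\section{Discussion and conclusions}

We have shown that the lightlike Liouville wall belongs to an infinite-dimensional linear family of exact solutions of supercritical string theory. Their amplitudes on worldsheets with boundary are given by a series that converges at any strength of the condensate. The family contains colliding walls, some of which can be solved at the operator level. It is too large to satisfy the equations of any local covariant action with a propagating tachyon.

\heading{Relation to earlier work}

The closest closed-string constructions are those of \cite{hs,hs2,als}. There $X^-$ acts as a Lagrange multiplier, and $X^+$ is identified with the worldsheet scale. That method allows an arbitrary transverse flow, which ours does not, but it cannot be applied once the tachyon depends on both $X^+$ and $X^-$.

A single timelike exponential defines timelike Liouville theory, whose Coulomb gas expansion has been studied extensively \cite{st,chatterjee}. We claim no novelty for that case. Other exact tachyon backgrounds without a null isometry come from decoupled products of Liouville theories \cite{rodriguez}, or from the matrix model in two target dimensions \cite{ks}. The exponentials in our solutions interact, and their distribution is arbitrary.

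For open strings, deformations with regular operator products were turned into string field theory solutions in \cite{schnabl,korz}, and the lightlike case was studied in \cite{hsch}. An inhomogeneous rolling tachyon made of two exponentials was solved in \cite{lnt}. There the two gradients are orthogonal and the theory factorizes. Section 3.4 instead uses the familiar mutual locality of vertex operators on an integral lattice, at nonzero pairing.

It is also known that the tachyon beta function is linear to all orders in the derivative expansion, and that its nonlinear terms are nonperturbative in $\ap$ \cite{tsey}. Eqn.~(\ref{weight}) and the bound (\ref{bound}) control these terms on our family. The dependence of the tachyon potential on the choice of field variables was emphasized in \cite{banks,tsey}. Swanson \cite{swanson} anticipated that one two-derivative action would be unlikely to support all tachyonic solutions. Section 3.5 proves this for any finite number of derivatives.

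\heading{Outlook}

We have not constructed closed-worldsheet amplitudes at finite coupling. They require an integral over the zero mode of $X^0$, and hence a choice of state deep inside the condensate. The solvable collisions may be the simplest place to study this choice.

Nor have we found the nucleating bubble proposed in \cite{hs}. Our profiles are entire functions of position, so even the lumps (\ref{lump}) do not arise from a disturbance confined to a bounded region. Such a disturbance contains modes that violate (\ref{hyp}), and its description will require renormalization.

\end{document}
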